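\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\title{Sch\"affer's equation for unbounded $k$}
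\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"affer's conjecture predicts all solutions of $S_k(x):=1^k+2^k+\cdots+x^k=y^n$. Chen, Choi, and Houle recently proved it for even $k\le42$. We prove three partial results with no upper bound on $k$. First, for $k\notin\{1,3,5\}$ there are at most $k^{O(\log k)}$ solutions with $x,y,n\ge2$, where the earlier bounds were exponential in $k$. Second, for all but $O(X^{7/8+\varepsilon})$ integers $x\le X$, the conjecture holds simultaneously for all even $k$ and all even $n$. Third, for almost all even $k$, it holds whenever $y$ is prime to $2^{k-1}-1$ and to the numerator of the Bernoulli number $B_k$.
\end{abstract}

\maketitle

{
  \hypersetup{linkcolor=black}
  \tableofcontents
}

\section{Introduction}

Write $S_k(x)=1^k+2^k+\cdots+x^k$. The subject of this paper is a conjecture from \cite{Schaffer}:

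\begin{conj}\label{conj}
\textit{(Sch\"affer)} Let $k\ge1$ and $n\ge2$ be integers such that $(k,n)$ is not one of $(1,2)$, $(3,2)$, $(3,4)$, $(5,2)$. If integers $x,y\ge2$ satisfy
\begin{equation}\label{main}
S_k(x)=y^n,
\end{equation}
then $(x,y,k,n)=(24,70,2,2)$.
\end{conj}

We call a solution of \eqref{main} \emph{non-trivial} if $x,y,n\ge2$. Gy\H{o}ry, Tijdeman, and Voorhoeve \cite{GTV} showed that for each $k\notin\{1,3,5\}$ the non-trivial solutions are effectively bounded. The conjecture was proved for $k\le11$ by Bennett, Gy\H{o}ry, and Pint\'er \cite{BGP}, and for even $k\le42$ by Chen, Choi, and Houle \cite{CCH}. For $n=2$, Jacobson, Pint\'er, and Walsh \cite{JPW} treated even $k\le58$. These proofs need a separate computation for every $k$.

For general $k$, Pint\'er \cite{P97} bounded $n$ in terms of $k$, and Brindza and Pint\'er \cite{BP} bounded the number of non-trivial solutions. For large $k$ their bounds are $e^{3k}$ when $n>2$, and $9^k$ when $n=2$ and $k$ is even.

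One may also restrict $x$ and leave $k$ free. Hajdu \cite{Hajdu} used the primes $2$ and $3$ to settle several congruence classes of $x$, and B\'erczes, Hajdu, Miyazaki, and Pink \cite{BHMP} settled $x<25$ for $n\ge3$. Pint\'er \cite{P26} has recently dealt with all $x\le10^6$ such that $x\equiv0,3\pmod4$.

The descent in \cite{CCH} distributes the primes of certain Bernoulli numerators among $x$, $x+1$, and $2x+1$, so the number of cases is exponential in the number of these primes. To count solutions we avoid this division into cases and work in the Jacobian of the curve \eqref{main}. We show that solutions of similar size give vectors whose angles have cosine at most $O(1/(nk))$. This is a form of Mumford's gap principle \cite{Mumford}, and the main task is to prove it for $x$ as small as a fixed power of $k$. A rank bound and a bound for spherical codes then finish the count. The general strategy is that of Helfgott and Venkatesh \cite{HV} for elliptic curves. For rational points in large genus, see Yu, Yuan, and Zhou \cite{YYZ}; with our rank bound, their estimate gives only $\exp(O(k\log^2k))$.

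\begin{theorem}\label{count}
There is an effective absolute constant $c$ such that, for every $k\notin\{1,3,5\}$, equation \eqref{main} has at most
\[
k^{c\log k}
\]
non-trivial solutions $(x,y,n)$. For each prime $p$, at most $k^{c\left(1+\frac{\log k}{p\log p}\right)}$ of them have $p\mid n$.
\end{theorem}

For even $k$ we also prove two non-existence results. The first uses the large sieve and treats all even $k$ at once.

\begin{theorem}\label{squares}
Let $\varepsilon>0$. For all but $O_\varepsilon(X^{7/8+\varepsilon})$ positive integers $x\le X$, there is no even $k\ge2$ for which $S_k(x)$ is a square.
\end{theorem}

The second is a short deduction from known finiteness theorems. Let $N_k$ be the product of $2^{k-1}-1$ and the numerator of $B_k$.

\begin{theorem}\label{coprime}
For all even $k$ outside a set of natural density zero, equation \eqref{main} has no non-trivial solution with $\gcd(y,N_k)=1$.
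\end{theorem}

The three theorems are unconditional and use no machine computation. They fall short of Conjecture \ref{conj}, and they do not settle it completely for any new value of $k$.

\section{Roots of $S_k$ and linear forms in logarithms}

The letters $p$ and $\ell$ always denote primes. By \cite{GTV}, it is enough to prove Theorem \ref{count} for large $k$. So until the end of Section \ref{sec-count}, $k$ exceeds a suitable absolute constant, and all implied constants are absolute and effective.

Recall that
\[
S_k(T)=\frac{B_{k+1}(T+1)-B_{k+1}}{k+1}=\frac1{k+1}\sum_{j=0}^k(-1)^j\binom{k+1}{j}B_jT^{k+1-j}.
\]
Put $C_k=(k+1)\prod_{\ell\le k+1}\ell$. Then $C_kS_k\in\Z[T]$ by the von Staudt--Clausen theorem. Since $|B_j|\le j!$, we have $\binom{k+1}{j}|B_j|\le(k+1)^j$, and so every complex root $\theta$ of $S_k$ satisfies
\begin{equation}\label{root-size}
|\theta|<3k.
\end{equation}
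It follows that every divisor of $C_kS_k$ in $\Z[T]$ has coefficients of size $\exp(O(k\log k))$.

\begin{lemma}\label{roots}
If $k$ is even, all roots of $S_k$ are simple. If $k$ is odd, all roots have multiplicity at most $2$, and at least $k/30$ of them are simple.
\end{lemma}

\begin{proof}
Bernoulli polynomials of odd index have no multiple roots \cite{Brillhart}, and $S_k'(T)=B_k(T+1)$. This proves everything except the last assertion.

Let $k$ be odd and let $\nu$ be the number of double roots. Since $S_k(T)-S_k(T-1)=T^k$, we have
\[
W(T):=TS_k'(T)-kS_k(T)=TS_k'(T-1)-kS_k(T-1).
\]
This polynomial has degree $k+1$. It vanishes at the double roots of $S_k(T)$ and of $S_k(T-1)$, and these two polynomials have only the root $0$ in common. This accounts for $2\nu-1$ roots of $W$.

Now put $\psi(t)=S_k(t)/t^k$, so that $\psi'(t)=W(t)/t^{k+1}$. We have
\[
|S_k(-\tfrac12)|=\frac{(2-2^{-k})|B_{k+1}|}{k+1}\ge\frac{2\,k!}{(2\pi)^{k+1}}\ge\Big(\frac k{18}\Big)^k.
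\]
Let $1\le j\le k/20$ be an integer. From $S_k(j+\frac12)=S_k(-\frac12)+\sum_{i=0}^j(i+\frac12)^k$ we get
\[
|\psi(j+\tfrac12)|\ge(19/18)^k-(j+1)>j+1,
\]
whereas $\psi(j)$ and $\psi(j+1)$ lie in $[1,j+1]$. So $\psi$ has a critical point $t\in(j,j+1)$ with $\psi(t)\ne0,1$. This is a root of $W$ with $S_k(t)S_k(t-1)\neq0$. Hence $2\nu-1+\lfloor k/20\rfloor\le k+1$, and so $k+1-2\nu\ge k/30$.
\end{proof}

We need crude bounds for $n$ and $x$ (compare \cite{P97}). They come from two standard results, in which $h$ denotes the logarithmic height.
\begin{enumerate}[(a)]
\item \cite{Matveev} If $\alpha,\beta\in\Q_{>0}$, $n\ge3$, and $\alpha\beta^n\ne1$, then
\[
-\log|\alpha\beta^n-1|\le O\big(\max\{1,h(\alpha)\}\max\{1,h(\beta)\}\log n\big).
\]
\item \cite[Theorems 2.1 and 2.2]{BEG} Let $G\in\Z[T]$ be separable of degree $m\ge2$, with $m\ge3$ if $p=2$. Let $w\ne0$ be an integer, and let $H\ge3$ bound $|w|$ and the absolute values of the coefficients of $G$. Then the integer solutions of $G(x)=wz^p$ with $x\ge3$ satisfy $\log\log x\ll(pm)^5\log H$.
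\end{enumerate}

\begin{lemma}\label{baker}
Every non-trivial solution of \eqref{main} satisfies $n\le k^3$ and $\log\log x\le k^{O(1)}$.
\end{lemma}

\begin{proof}
Write $C_kS_k(T)=T^e(T+1)^eU(T)$, where $e=1$ for even $k$ and $e=2$ for odd $k$. Then $M=|C_kU(0)U(-1)|$ is non-zero and $\log M\ll k\log k$. If $v_\ell(x)>v_\ell(M)$, then $v_\ell(U(x))=v_\ell(U(0))$, so
\[
ev_\ell(x)=nv_\ell(y)+v_\ell(C_k)-v_\ell(U(0)).
\]
The same argument applies to $x+1$. Therefore
\[
x^e=au^n,\qquad(x+1)^e=bv^n,
\]
with $u,v\in\N$ and $a,b\in\Q_{>0}$ such that $|v_\ell(a)|,|v_\ell(b)|\le2v_\ell(M)$ for every $\ell$.

Suppose that $n>k^3$. From $2^n\le x^{k+1}$ we get $\log x\gg n/k$. Thus $\log M\ll\log x$ and $\max\{1,h(v/u)\}\ll(k/n)\log x$. As $0<(b/a)(v/u)^n-1\le3/x$, statement (a) gives
\[
\log x\ll k\log k\cdot\frac{k\log x}{n}\cdot\log n,
\]
which is false for large $k$. So $n\le k^3$.

If an odd prime $p$ divides $n$, then $x(x+1)=wz^p$ with $w\mid M^p$. If $n$ is even, use Lemma \ref{roots} to write $C_kS_k=G_1G_2^2$ in $\Z[T]$ with $G_1$ separable of degree at least $k/30$. Then $C_kG_1(x)$ is a square. In both cases (b) gives the bound for $x$.
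\end{proof}

\section{Descent on the Jacobian}

Fix a prime $p\le k^3$. Let $\theta_1,\dots,\theta_d$ be the roots of $S_k$ whose multiplicities $e_1,\dots,e_d$ are prime to $p$. Then $k/30\le d\le k+1$ by Lemma \ref{roots}. Put
\[
f(T)=\frac1{k+1}\prod_{i=1}^d(T-\theta_i)^{e_i},
\]
so that $S_k/f$ is a $p$th power in $\Q[T]$. Let $F\in\Z[T]$ be the primitive polynomial of degree $d$ with roots $\theta_i$ and positive leading coefficient. That coefficient divides $C_k$, and
\begin{equation}\label{delta}
\Delta:=|\Res(F,F')|\quad\text{satisfies}\quad 0\le\log\Delta\ll k^2\log k.
\end{equation}

Let $\cC/\Q$ be the smooth projective model of $Y^p=f(T)$, and let $J$ be its Jacobian. The curve has a rational point above $T=1$. Let $\sigma$ be the automorphism $Y\mapsto\zeta_pY$. We bound the rank by the descent of Poonen and Schaefer \cite{PS,Schaefer}, keeping track of both $k$ and $p$.

\begin{prop}\label{rank}
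We have $\displaystyle\rank J(\Q)\ll\frac{pk^2\log k}{\log p}$.
\end{prop}

\begin{proof}
Let $E=\Q(\zeta_p)$ and $\phi=1-\sigma$. On $J$ we have $1+\sigma+\cdots+\sigma^{p-1}=0$, so $J(E)$ is a $\Z[\zeta_p]$-module, on which $\Gal(E/\Q)$ acts semilinearly. By Galois descent for vector spaces,
\[
\rank J(\Q)=\rank_{\Z[\zeta_p]}J(E)\le\dim_{\F_p}J(E)/\phi J(E).
\]
Let $A=E[T]/(F)$, a product of number fields, and let $\theta\in A$ be the image of $T$. Let $\cD$ be the group of degree zero divisors on $\cC_E$ that avoid the zeros and poles of $F(T)$. Since $\cC$ has a rational point, $\cD$ maps onto $J(E)$. For $D=\sum m_QQ\in\cD$, written as a sum of geometric points, put
\[
\delta(D)=\prod_Q(T(Q)-\theta)^{m_Q}\in A^\times.
\]
Let $\bar\delta:\cD\to A^\times/A^{\times p}E^\times$ be the induced homomorphism. We consider its kernel and its image in turn.

Let $W_i$ be the point above $\theta_i$, and let $E'$ be the splitting field of $F$ over $E$. The group $J[\phi]$ is generated by differences of ramification points \cite[\S6]{PS}. If $\infty$ ramifies, the point above it can be eliminated using the divisor of $Y$. So the classes $W_i-W_1$ generate $J[\phi]$, which is also the kernel of the dual isogeny $1-\sigma^{-1}$. The function $(T-\theta_i)/(T-\theta_1)$ has divisor $p(W_i-W_1)$. Its value at $D$, modulo $p$th powers, is therefore the Weil pairing of $W_i-W_1$ with the Kummer class of $D$ in $H^1(E',J[\phi])$; see \cite[\S2]{Schaefer}. So if $\bar\delta(D)=1$, the Kummer class of $D$ vanishes over $E'$. Thus the image of $\ker\bar\delta$ in $J(E)/\phi J(E)$ embeds in $H^1(\Gal(E'/E),J[\phi])$. This space has dimension at most $d^2$, since a permutation group of degree $d$ can be generated by $d$ elements.

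Next let $\cS$ be the set of primes of $A$ which divide $C_k$, or at which $F'(\theta)$ is not a unit. At most $(k+1)pd$ of them divide $C_k$. The others have norm greater than $k$, and the product of their norms is at most $\Delta^{p}$. So $\#\cS\ll pk^2$ by \eqref{delta}.

For $D\in\cD$, let $\fb(D)$ be the product, over the closed points $Q$ of $D$ with their multiplicities, of the norm to $E$ of the denominator ideal of $T(Q)$. We claim that
\begin{equation}\label{unramified}
v_\fP\big(\delta(D)\fb(D)\big)\equiv0\pmod p\qquad\text{for }\fP\notin\cS.
\end{equation}
Say $\theta$ becomes $\theta_i$ in the completion $A_\fP$. Let $Q$ be a point of $D$, defined over a finite extension of $A_\fP$ with normalized valuation $w$, and put $t=T(Q)$. By taking norms, it suffices to show that $p$ divides $w(t-\theta_i)+\max\{0,-w(t)\}$. All the $\theta_j$ are integral at $w$, so this number is $0$ unless $w(t-\theta_i)>0$. In that case the other $t-\theta_j$ are units, because $F'(\theta_i)$ is a unit. Then $e_iw(t-\theta_i)=pw(Y(Q))$, which proves \eqref{unramified}.

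Write $h_E$ and $h_A$ for the class numbers. The ideal $\fb(D)$ is principal on a subgroup of $\cD$ of index at most $h_E$. The classes in $A^\times/A^{\times p}$ with valuations divisible by $p$ outside $\cS$ form a group of order at most $h_A\,p^{\#\cS+[A:\Q]}$. Hence
\[
\dim_{\F_p}\bar\delta(\cD)\le\#\cS+pd+\frac{\log(h_Eh_A)}{\log p}.
\]
For any number field $L$, Minkowski's bound gives $h_L\le\zeta_L(2)|\disc L|\le2^{[L:\Q]}|\disc L|$. The discriminant of the maximal order of $\Q[T]/(F)$ divides $\Delta$, so $|\disc A|\le p^{pd}\Delta^p$. Therefore $\log(h_Eh_A)\ll pk^2\log k$. Since $\log p\le3\log k$, the result follows.
\end{proof}

\section{Local heights}

In this section $P$ and $Q$ are rational points of $\cC$ with $Y>0$, whose coordinates $x_P=T(P)$ and $x_Q=T(Q)$ are distinct integers greater than $3k$. Put
\[
\eta=1-\frac1p,\qquad z_P=x_P-3k,\qquad G_P=\gcd\big(F(x_P),F'(x_P)\big),
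\]
and
\[
D_P=P-\frac1p\sum_{j=0}^{p-1}\sigma^jP.
\]
The divisor $D_P$ defines a vector in $J(\Q)\otimes\R$, which is a Euclidean space under the N\'eron--Tate pairing $\langle\ ,\ \rangle$.

We recall the local decomposition of this pairing. For a place $v$ of $\Q$, let $\cC_v$ be the Riemann surface $\cC(\CC)$ if $v=\infty$, and the Berkovich curve over $\CC_\ell$ if $v=\ell$. The N\'eron function $g_{P,v}$ of $D_P$ is harmonic on $\cC_v$ off the support of $D_P$. It has the singularity $-m\log|T-x_P|_v$ at a point with coefficient $m$ in $D_P$. These properties determine it up to a constant. For the non-archimedean theory see \cite{Thuillier}. The functions that we use at finite places all factor through a finite subgraph of $\cC_\ell$, where they are piecewise affine, and harmonicity means that the outgoing slopes add up to zero.

The sum $\sum_jg_{P,v}\circ\sigma^j$ has no singularities and so is constant. We normalize $g_{P,v}$ by
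\begin{equation}\label{trace}
\sum_{j=0}^{p-1}g_{P,v}\circ\sigma^j=0.
\end{equation}
Write $g_{P,v}(P)$ for the value at $P$ of $g_{P,v}+\eta\log|T-x_P|_v$. By \eqref{trace}, the value of $g_{P,v}$ on $D_Q$ is $g_{P,v}(Q)$, and its value on $D_P$, regularized with the parameter $T-x_P$, is $g_{P,v}(P)$. N\'eron's theorem \cite[\S\S2--5]{Gross} now gives $g_{P,v}(Q)=g_{Q,v}(P)$ and
\begin{equation}\label{neron}
\langle D_P,D_Q\rangle=-\sum_vg_{P,v}(Q),\qquad\langle D_P,D_P\rangle=-\sum_vg_{P,v}(P).
\end{equation}

At the finite places we average over the branch points. This makes the total error $O(d^{-2}\log\Delta)$, which is only $O(\log k)$.

\begin{lemma}\label{finite}
Put $c_\ell=12d^{-2}\log|\Delta|_\ell^{-1}$. Then
\begin{align}
-g_{P,\ell}(Q)&\le\frac1p\big(c_\ell-\log|x_P-x_Q|_\ell\big),\label{fin1}\\
-g_{P,\ell}(P)&\ge\frac12\log^+\left|\frac{F'(x_P)^2}{F(x_P)}\right|_\ell-c_\ell.\label{fin2}
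\end{align}
\end{lemma}

\begin{proof}
We drop the subscript from $|\cdot|_\ell$. Call a point $\xi$ of the Berkovich line \emph{inert} if it is the boundary of an open disc in $\CC_\ell$, with radius in $|\CC_\ell^\times|$, which contains exactly one $\theta_i$. At such a point the reduction of $f$, after scaling, has a zero of order $e_i$. So $f$ is not a $p$th power in the completed residue field at $\xi$, even when $\ell=p$. Hence $\xi$ has a single preimage in $\cC_\ell$. That preimage is fixed by $\sigma$, so $g_{P,\ell}$ vanishes there by \eqref{trace}.

Let $\Xi$ be a non-empty finite set of inert points. Suppose that $u$ is a function on the Berkovich projective line which is continuous away from $x_P$, is harmonic off $\Xi\cup\{x_P\}$, has the singularity $-\log|T-x_P|$ at $x_P$, and is non-negative on $\Xi$. Then
\begin{equation}\label{compare}
-\frac1p\,u\circ T\le g_{P,\ell}\le\eta\,u\circ T.
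\end{equation}
Indeed, $g_{P,\ell}+\frac1pu\circ T$ and $\eta u\circ T-g_{P,\ell}$ are superharmonic off the preimage of $\Xi$ and non-negative on it, so the minimum principle applies. We use \eqref{compare} with two choices of $u$.

Let $\|a,b\|=|a-b|/(\max\{1,|a|\}\max\{1,|b|\})\le1$ be the chordal distance. Put
\[
s_i=-\sum_{j\ne i}\log\|\theta_i,\theta_j\|,\qquad\rho_i=\min_{j\ne i}\|\theta_i,\theta_j\|\ge e^{-s_i}.
\]
Since $F$ is primitive, $\sum_is_i=\log|\disc F|^{-1}\le\log|\Delta|^{-1}$. The open chordal discs with centres $\theta_i$ and radii $\rho_i$ are disjoint, so at most one contains $\infty$. We can therefore choose a set $I$ of at least $d/2-1\ge d/3$ indices $i$ for which the disc omits $\infty$ and $s_i\le\frac2d\log|\Delta|^{-1}$. The boundary points $\xi_i$ of these discs are inert. Take $\Xi=\{\xi_i:i\in I\}$ and
\[
u=c_\ell-\log\|T,x_P\|+\frac1{\#I}\sum_{i\in I}\log\max\{\|T,\theta_i\|,\rho_i\}.
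\]
The masses that the chordal normalization places at the Gauss point cancel, so $u$ is harmonic off $\Xi\cup\{x_P\}$. Also $u(\xi_j)\ge c_\ell-2s_j/\#I\ge0$ for $j\in I$. On the closed unit disc we have $u\le c_\ell-\log|T-x_P|$. So \eqref{compare} gives \eqref{fin1}, and it also gives $g_{P,\ell}(P)\le c_\ell$.

It remains to prove \eqref{fin2} when $|F(x_P)|<|F'(x_P)|^2$. By Hensel's lemma there is then exactly one root $\theta_i$ with $|\theta_i-x_P|<|F'(x_P)|$, and its distance from $x_P$ is $\rho=|F(x_P)/F'(x_P)|$. So the point $\xi$ attached to the closed disc of radius $\rho$ about $x_P$ is inert. With $\Xi=\{\xi\}$ and $u=\log^+(\rho/|T-x_P|)$, inequality \eqref{compare} gives
\[
g_{P,\ell}(P)\le\eta\log\rho\le\frac12\log\left|\frac{F(x_P)}{F'(x_P)^2}\right|.\qedhere
\]
\end{proof}

At the infinite place we compare Dirichlet integrals, in the manner of Nehari \cite{Nehari}.

\begin{lemma}\label{infinite}
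Put $\kappa_P=g_{P,\infty}(P)-\eta\log z_P$. Then $\kappa_P\ge0$, and
\[
g_{P,\infty}(Q)\ge\frac{\kappa_P+\kappa_Q}2-\left|\log\frac{z_P}{z_Q}\right|.
\]
\end{lemma}

\begin{proof}
We drop the subscript $\infty$. Let $z=T-3k$, and let $\Omega\subset\cC(\CC)$ be the preimage of the half-plane $\operatorname{Re}z>0$. By \eqref{root-size}, $\Omega$ consists of $p$ disjoint copies $\Omega_j$ of the half-plane. As $Y>0$ at $P$ and $Q$, we may number them so that $\sigma^jP,\sigma^jQ\in\Omega_j$. Let $m_j$ be the coefficient of $\sigma^jP$ in $D_P$. Then $\sum_jm_j^2=\eta$.

Let $D=\sum m_RR$ be supported in $\Omega$, and let $U$ be $\Omega$ or $\cC(\CC)$. Consider continuous, piecewise smooth functions $w$ on $U$ minus the support of $D$, such that $w+m_R\log|z-z(R)|$ extends smoothly to each $R$. Call its value there $w^*(R)$, and put
\[
w[D]=\sum_Rm_Rw^*(R),\qquad
\cE_U(w)=\lim_{\rho\to0}\Big(\frac1{2\pi}\int_{U_\rho}|\nabla w|^2+\log\rho\sum_Rm_R^2\Big),
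\]
where $U_\rho$ is $U$ with the discs of radius $\rho$ about the points $R$ removed. Let $u$ be a second such function which is harmonic. If $U=\Omega$, assume also that $u$ has zero normal derivative on $\operatorname{Re}z=0$, and that $\nabla u=O(|z|^{-3})$ and $w=O(1)$ as $z\to\infty$. Green's formula gives
\[
\frac1{2\pi}\int_{U_\rho}\nabla u\cdot\nabla w=w[D]-\log\rho\sum_Rm_R^2+o(1).
\]
Thus $\cE_U(u)=u[D]$, and
\begin{equation}\label{dirichlet}
0\le\frac1{2\pi}\int_U|\nabla(u-w)|^2=u[D]-2w[D]+\cE_U(w).
\end{equation}

First take $U=\cC(\CC)$, $D=D_P$, and $u=g_P$. Let $w=m_j\log^+(z_P/|z-z_P|)$ on $\Omega_j$, and $w=0$ outside $\Omega$. Then $\cE_U(w)=w[D]=\eta\log z_P$, so \eqref{dirichlet} says that $\kappa_P\ge0$.

Next take $U=\Omega$, $D=D_P-D_Q$, $w=g_P-g_Q$, and
\[
u=m_j\log\left|\frac{z^2-z_Q^2}{z^2-z_P^2}\right|\quad\text{on }\Omega_j.
\]
Since $\cE_\Omega(w)\le\cE_{\cC(\CC)}(w)=w[D]$, we obtain $w[D]\le u[D]$ from \eqref{dirichlet}. That is,
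\[
g_P(P)+g_Q(Q)-2g_P(Q)\le\eta\log\frac{(z_P^2-z_Q^2)^2}{4z_Pz_Q}.
\]
With $\tau=|\log(z_P/z_Q)|$, this becomes $\kappa_P+\kappa_Q-2g_P(Q)\le2\eta\log\sinh\tau\le2\tau$.
\end{proof}

We avoid estimating $\kappa_P$ from above by giving it a coordinate of its own. Define
\[
\bv_P=(D_P,\sqrt{\kappa_P})\in(J(\Q)\otimes\R)\oplus\R,
\]
where the sum is orthogonal.

\begin{prop}\label{gap}
We have
\begin{align*}
\langle\bv_P,\bv_P\rangle&\ge\frac{d-2}2\log z_P-\log G_P-O(\log k),\\
\langle\bv_P,\bv_Q\rangle&\le\frac{\log|x_P-x_Q|+O(\log k)}p+\left|\log\frac{z_P}{z_Q}\right|.
\end{align*}
\end{prop}

\begin{proof}
By \eqref{delta}, $\sum_\ell c_\ell=12d^{-2}\log\Delta\ll\log k$. By \eqref{root-size}, $F(x_P)\ge z_P^d$, and so
\[
\sum_\ell\log^+\left|\frac{F'(x_P)^2}{F(x_P)}\right|_\ell=\log\frac{F(x_P)}{\gcd(F(x_P),F'(x_P)^2)}\ge d\log z_P-2\log G_P.
\]
Now insert Lemmas \ref{finite} and \ref{infinite} into \eqref{neron}, and use $\sqrt{\kappa_P\kappa_Q}\le(\kappa_P+\kappa_Q)/2$.
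\end{proof}

The next lemma will show that $G_P$ is seldom large.

\begin{lemma}\label{gcd}
If $x_1,\dots,x_s$ are distinct integers and $s\le d$, then
\[
\prod_{i=1}^s\gcd\big(F(x_i),F'(x_i)\big)\le\Delta\prod_{i<j}|x_i-x_j|.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of integer polynomials of degree less than $2d-1$. The polynomials $aF+bF'$ with $a,b\in\Z[T]$, $\deg a<d-1$, and $\deg b<d$ form a sublattice $\Lambda'$ of index $\Delta$. Evaluate at $x_1,\dots,x_s$. By Vandermonde's determinant, the image of $\Lambda$ has index at most $\prod_{i<j}|x_i-x_j|$ in $\Z^s$. So the index of the image of $\Lambda'$ is at most the right-hand side. This image lies in $\bigoplus_i\gcd(F(x_i),F'(x_i))\Z$, whose index is the left-hand side.
\end{proof}

\section{The number of solutions}\label{sec-count}

We need a form of the Kabatiansky--Levenshtein bound \cite{KL} which is uniform for angles near $\pi/2$. We include the standard argument.

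\begin{lemma}\label{codes}
Let $r\ge4$ and $0<\epsilon\le1/5$. If $m$ unit vectors in $\R^r$ have pairwise inner products at most $\epsilon$, then $m\le5\sqrt r\,(r+1)^{s}$, where $s=\lceil24r\epsilon^2\rceil$.
\end{lemma}

\begin{proof}
Let $q_0=1,q_1,\dots$ be the orthonormal Gegenbauer polynomials for the sphere in $\R^r$. They satisfy
\[
tq_j=a_{j+1}q_{j+1}+a_jq_{j-1},\qquad a_j=\sqrt{\frac{j(j+r-3)}{(2j+r-2)(2j+r-4)}}\quad(j\ge1),
\]
and $tq_0=a_1q_1$. Each $q_j$ gives a positive semidefinite kernel on the sphere, and each product $q_iq_j$ is a non-negative combination of Gegenbauer polynomials. Also $q_j(1)^2$ is the dimension of the space of spherical harmonics of degree $j$, so $\sum_{j\le s}q_j(1)^2\le(r+1)^s$.

Consider the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $a_1,\dots,a_s$. Let $\lambda$ be its largest eigenvalue, with non-negative unit eigenvector $(b_0,\dots,b_s)$. As $1\le s\le r$, we have $\lambda\ge a_s\ge\sqrt{s/(6r)}\ge2\epsilon$. Hence $\lambda-\epsilon\ge\lambda/2\ge1/(5\sqrt r)$. Put $q=\sum b_jq_j$. Then $(t-\lambda)q=a_{s+1}b_sq_{s+1}$, so
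\[
\Phi(t):=(t-\epsilon)q(t)^2=(\lambda-\epsilon)q^2+a_{s+1}b_sq_{s+1}q.
\]
This is a non-negative combination of Gegenbauer polynomials in which $q_0$ has coefficient $\lambda-\epsilon$. Also $\Phi(t)\le0$ for $t\le\epsilon$. Summing $\Phi$ over all $m^2$ inner products gives
\[
(\lambda-\epsilon)m^2\le m\Phi(1)\le m\,q(1)^2\le m(r+1)^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Lemma \ref{baker}, only primes $p\le k^3$ can divide $n$, and each $x$ belongs to at most $k^3$ non-trivial solutions. So we fix such a prime $p$ and count the $x$ for which $S_k(x)$ is a $p$th power.

Let $c_1$ be a large absolute constant. We may ignore the $x<k^{c_1}+3k$. Each remaining $x$ gives a point $P$ as in the previous section. By Lemma \ref{baker}, the values $z_P$ are covered by $k^{O(1)}$ intervals of the form
\[
Z\le z_P\le Z^{1+1/p},\qquad Z\ge k^{c_1}.
\]
Fix one of them. Any two of its points satisfy $|x_P-x_Q|\le Z^2$.

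Suppose that $s=\lfloor d/8\rfloor$ of these points have $G_P>Z^{d/4}$. Lemma \ref{gcd} gives
\[
Z^{sd/4}\le\Delta Z^{s(s-1)}\le\Delta Z^{sd/8},
\]
which contradicts \eqref{delta} if $c_1$ is large. So after discarding fewer than $d$ points we have $G_P\le Z^{d/4}$. For large $c_1$ and $k$, Proposition \ref{gap} now gives
\[
\langle\bv_P,\bv_P\rangle\ge\frac d5\log Z,\qquad\langle\bv_P,\bv_Q\rangle\le\frac4p\log Z.
\]
We may therefore apply Lemma \ref{codes} to the normalized vectors $\bv_P$, with $\epsilon=20/(pd)$ and $r=\rank J(\Q)+4$. By Proposition \ref{rank},
\[
r\le k^{O(1)}\qquad\text{and}\qquad r\epsilon^2\ll\frac{\log k}{p\log p}.
\]
So each interval contains at most $k^{O(1+\log k/(p\log p))}$ points. This proves the second assertion of the theorem, and the first follows by summing over $p\le k^3$.
\end{proof}

\section{Local constraints for even $k$}

Congruence obstructions to \eqref{main} are periodic in $k$, a fact used for individual $x$ in \cite{Hajdu,P26}. For squares and even $k$, a symmetry shows that such obstructions are plentiful whatever the value of $k$.

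\begin{lemma}\label{nonresidues}
Let $k\ge2$ be even and let $\ell\equiv3\pmod4$, $\ell\ge7$. Then $S_k(x)\bmod\ell$ depends only on $x\bmod\ell^2$ and $k\bmod(\ell-1)$. It is a quadratic non-residue for at least $\ell^2/5$ classes $x\bmod\ell^2$.
\end{lemma}

\begin{proof}
Write $x=a+b\ell$ with $0\le a<\ell$. Then $S_k(x)\equiv S_k(a)+bS_k(\ell-1)\pmod\ell$, which gives the first claim. If $\ell-1\mid k$, then $S_k(x)\equiv a-b$, and the proportion of non-residues is $(\ell-1)/(2\ell)$.

Otherwise $S_k(\ell-1)\equiv0$, so $S_k(x)\equiv S_k(a)$. No two consecutive terms of $S_k(0),\dots,S_k(\ell-1)$ vanish modulo $\ell$, so at least $(\ell-1)/2$ of them are non-zero. Since $k$ is even,
\[
S_k(\ell-1-a)\equiv-S_k(a)\pmod\ell.
\]
As $-1$ is a non-residue, exactly half of the non-zero terms are non-residues. Finally, $(\ell-1)/4\ge\ell/5$.
\end{proof}

We sieve with primes $\ell$ for which the numbers $\ell-1$ have a small common multiple, so that only a few classes of $k$ occur. This device goes back to Erd\H{o}s and is familiar from \cite{APR}. We use Montgomery's form of the large sieve, which holds with the same proof for pairwise coprime moduli (see also \cite{Gallagher}). It states that if a set of integers in $[1,X]$ avoids $\omega_\ell<\ell^2$ classes modulo $\ell^2$ for each $\ell\in\cL$, then its size is at most $2X/H$, where
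\[
H=\sum_{\substack{I\subseteq\cL\\ \prod_{\ell\in I}\ell^2\le\sqrt X}}\ \prod_{\ell\in I}\frac{\omega_\ell}{\ell^2-\omega_\ell}.
\]

\begin{proof}[Proof of Theorem \ref{squares}]
Fix $3/2<\beta<2$ and $1-1/\beta<\alpha<1/2$, and put $z=(\log X)^\beta$. Let $\cL$ be the set of primes $\ell\le z$ such that $\ell\equiv2q+1\pmod{4q}$ for some prime $q\in(z^\alpha,2z^\alpha]$. Each $\ell$ arises from at most two primes $q$, because $\alpha>1/3$. So the Bombieri--Vinogradov theorem gives $\#\cL\gg z/\log^2z$ for large $X$.

Every $\ell\in\cL$ is congruent to $3$ modulo $4$, and all prime factors of $\ell-1$ are at most $z^{1-\alpha}$. Since $\beta(1-\alpha)<1$, the least common multiple $L$ of the numbers $\ell-1$ satisfies
\[
\log L\le z^{1-\alpha}\log z=o(\log X).
\]

Fix an even class modulo $L$, and consider the $x\le X$ for which $S_k(x)$ is a square for some $k\ge2$ in this class. By Lemma \ref{nonresidues}, they avoid $\omega_\ell\ge\ell^2/5$ classes modulo $\ell^2$ for every $\ell\in\cL$. Using only the sets $I$ of size $j=\lfloor\log X/(4\log z)\rfloor$, we find
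\[
H\ge4^{-j}\binom{\#\cL}{j}\ge\Big(\frac{\#\cL}{4j}\Big)^j\ge X^{(1-1/\beta)/4-o(1)}.
\]
There are $X^{o(1)}$ classes modulo $L$. So the total number of exceptional $x$ is at most $X^{3/4+1/(4\beta)+o(1)}$, and it remains to take $\beta$ close to $2$.
\end{proof}

\begin{corollary}
The integers $x$ for which \eqref{main} has no solution with $k$ even and $n\ge2$ have lower density greater than $0.58$.
\end{corollary}

\begin{proof}
By \cite[Lemmas 3.1 and 3.2]{Hajdu}, for even $k$ the $2$-adic and $3$-adic valuations of $S_k(x)$ are
\[
a=v_2(x(x+1))-1,\qquad b=v_3(x(x+1)(2x+1))-1.
\]
A given pair $(a,b)$ occurs with density $2^{-a}3^{-b-1}$. If no odd prime divides both $a$ and $b$, then $n$ must be even, and Theorem \ref{squares} applies. Such $x$ have lower density at least
\[
\frac23-\frac13\sum_{p\ge3}\left(\frac1{(1-2^{-p})(1-3^{-p})}-1\right)>0.58.\qedhere
\]
\end{proof}

\section{The coprime case for almost all even $k$}

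\begin{lemma}\label{cubic}
Let $k\ge4$ be even, and let $(x,y,n)$ be a non-trivial solution of \eqref{main} with $\gcd(y,N_k)=1$. Then $x(x+1)(2x+1)=wz^n$, where $z\in\N$ and $w$ is a product of distinct primes $\ell$ with $\ell-1\mid k$.
\end{lemma}

\begin{proof}
Suppose that $v=v_\ell(x(x+1)(2x+1))\ge1$. Choose $a\in\{0,\frac12,1\}$ so that $t=x+1-a$ has $v_\ell(t)=v$; here $\ell$ is odd if $a=\frac12$. Since $B_{k+1}(a)=B_{k-1}(a)=0$, Taylor's formula gives
\[
S_k(x)=B_k(a)t+\sum_{j=3}^{k+1}\binom k{j-1}B_{k+1-j}(a)\frac{t^j}j.
\]
The $j$th term has valuation at least $jv-1-v_\ell(j)$. This is at least $v$, and it exceeds $v$ if $\ell\ge5$. Recall that $B_k(0)=B_k(1)=B_k$ and $B_k(\frac12)=(2^{1-k}-1)B_k$.

If $\ell-1\mid k$, then $v_\ell(B_k(a))=-1$, and so $nv_\ell(y)=v-1$. Otherwise $\ell\ge5$ and $v_\ell(B_k(a))\ge0$, so $\ell\mid y$. Then $\ell\nmid N_k$, so $B_k(a)$ is a unit at $\ell$ and $nv_\ell(y)=v$.
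\end{proof}

\begin{proof}[Proof of Theorem \ref{coprime}]
Let $\varepsilon>0$. By Erd\H{o}s and Wagstaff \cite{EW}, there is $\ell_0$ such that the integers divisible by $\ell-1$ for some prime $\ell>\ell_0$ have upper density less than $\varepsilon$. For all other even $k$, the number $w$ in Lemma \ref{cubic} is bounded in terms of $\ell_0$. For fixed $w$, the equation $x(x+1)(2x+1)=wz^n$ with $n\ge2$ allows only finitely many $x\in\N$, by the theorems of Baker and of Schinzel and Tijdeman \cite[Theorems 2.1--2.3]{BEG}. So it suffices to show that, for fixed $x\ge2$, the number $S_k(x)$ is a perfect power for only finitely many $k$.

As a function of $k$, this is a linear recurrence with dominant term $x^k$ and non-zero remainder. By Shorey and Stewart \cite{SS}, $n$ is then bounded in terms of $x$. Suppose that one value of $n$ occurs for infinitely many $k$. By Corvaja and Zannier \cite{CZ}, there is an $r$ such that $m\mapsto S_{nm+r}(x)$ is the $n$th power of a power sum with positive integer bases. Comparing the two largest bases on each side gives $x^{n-1}\mid(x-1)^n$, which is impossible.
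\end{proof}

\section{Conclusions}

We have bounded the number of counterexamples to Sch\"affer's conjecture for a given $k$ by $k^{O(\log k)}$, and have excluded solutions in two large families with even $k$. The conjecture for all even $k$ remains open. It would imply the Erd\H{o}s--Moser conjecture, which is the case $y=x+1$, $n=k$, since Moser \cite{Moser} showed that a solution of that equation with $k>1$ has $k$ even.

Theorem \ref{count} gives a polynomial bound for the solutions in which $n$ has a prime factor $p\ge\log k$. For smaller primes, the factor $\log k$ in the exponent comes only from the class number estimate in Proposition \ref{rank}. A bound $\rank J(\Q)\ll p^2k^2$ would make the whole count polynomial, but we cannot prove one. The proof of Theorem \ref{squares} does not extend to odd $n$, because $-1$ is then an $n$th power. In Theorem \ref{coprime}, the remaining difficulty is to control the prime factors of $N_k$, which \cite{CCH} handles by computation for each $k$.

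\begin{thebibliography}{BHMP16}

\bibitem[APR83]{APR} L. M. Adleman, C. Pomerance, and R. S. Rumely, On distinguishing prime numbers from composite numbers, \emph{Ann. of Math.} 117 (1983), 173--206.

\bibitem[BEG13]{BEG} A. B\'erczes, J.-H. Evertse, and K. Gy\H{o}ry, Effective results for hyper- and superelliptic equations over number fields, \emph{Publ. Math. Debrecen} 82 (2013), 727--756.

\bibitem[BGP04]{BGP} M. A. Bennett, K. Gy\H{o}ry, and \'A. Pint\'er, On the Diophantine equation $1^k+2^k+\cdots+x^k=y^n$, \emph{Compos. Math.} 140 (2004), 1417--1431.

\bibitem[BHMP16]{BHMP} A. B\'erczes, L. Hajdu, T. Miyazaki, and I. Pink, On the equation $1^k+2^k+\cdots+x^k=y^n$ for fixed $x$, \emph{J. Number Theory} 163 (2016), 43--60.

\bibitem[BP00]{BP} B. Brindza and \'A. Pint\'er, On the number of solutions of the equation $1^k+2^k+\cdots+(x-1)^k=y^z$, \emph{Publ. Math. Debrecen} 56 (2000), 271--277.

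\bibitem[Bri69]{Brillhart} J. Brillhart, On the Euler and Bernoulli polynomials, \emph{J. Reine Angew. Math.} 234 (1969), 45--64.

\bibitem[CCH26]{CCH} I. Chen, S. Choi, and J. Houle, Sch\"affer's conjecture for even $k\le42$, arXiv:2610.28768.

\bibitem[CZ98]{CZ} P. Corvaja and U. Zannier, Diophantine equations with power sums and universal Hilbert sets, \emph{Indag. Math.} 9 (1998), 317--332.

\bibitem[EW80]{EW} P. Erd\H{o}s and S. S. Wagstaff, Jr., The fractional parts of the Bernoulli numbers, \emph{Illinois J. Math.} 24 (1980), 104--112.

\bibitem[Gal74]{Gallagher} P. X. Gallagher, Sieving by prime powers, \emph{Acta Arith.} 24 (1974), 491--497.

\bibitem[Gro86]{Gross} B. H. Gross, Local heights on curves, in \emph{Arithmetic Geometry}, Springer, 1986, 327--339.

\bibitem[GTV80]{GTV} K. Gy\H{o}ry, R. Tijdeman, and M. Voorhoeve, On the equation $1^k+2^k+\cdots+x^k=y^z$, \emph{Acta Arith.} 37 (1980), 233--240.

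\bibitem[Haj15]{Hajdu} L. Hajdu, On a conjecture of Sch\"affer concerning the equation $1^k+\cdots+x^k=y^n$, \emph{J. Number Theory} 155 (2015), 129--138; corrigendum, 164 (2016).

\bibitem[HV06]{HV} H. A. Helfgott and A. Venkatesh, Integral points on elliptic curves and $3$-torsion in class groups, \emph{J. Amer. Math. Soc.} 19 (2006), 527--550.

\bibitem[JPW03]{JPW} M. J. Jacobson, Jr., \'A. Pint\'er, and P. G. Walsh, A computational approach for solving $y^2=1^k+2^k+\cdots+x^k$, \emph{Math. Comp.} 72 (2003), 2099--2110.

\bibitem[KL78]{KL} G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings on a sphere and in space, \emph{Problems Inform. Transmission} 14 (1978), 1--17.

\bibitem[Mat00]{Matveev} E. M. Matveev, An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II, \emph{Izv. Math.} 64 (2000), 1217--1269.

\bibitem[Mos53]{Moser} L. Moser, On the diophantine equation $1^n+2^n+\cdots+(m-1)^n=m^n$, \emph{Scripta Math.} 19 (1953), 84--88.

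\bibitem[Mum65]{Mumford} D. Mumford, A remark on Mordell's conjecture, \emph{Amer. J. Math.} 87 (1965), 1007--1016.

\bibitem[Neh53]{Nehari} Z. Nehari, Some inequalities in the theory of functions, \emph{Trans. Amer. Math. Soc.} 75 (1953), 256--286.

\bibitem[Pin97]{P97} \'A. Pint\'er, A note on the equation $1^k+2^k+\cdots+(x-1)^k=y^m$, \emph{Indag. Math.} 8 (1997), 119--123.

\bibitem[Pin26]{P26} \'A. Pint\'er, Local obstructions and certified computations for perfect powers in power sums, arXiv:2610.33567.

\bibitem[PS97]{PS} B. Poonen and E. F. Schaefer, Explicit descent for Jacobians of cyclic covers of the projective line, \emph{J. Reine Angew. Math.} 488 (1997), 141--188.

\bibitem[Sch56]{Schaffer} J. J. Sch\"affer, The equation $1^p+2^p+3^p+\cdots+n^p=m^q$, \emph{Acta Math.} 95 (1956), 155--189.

\bibitem[Sch98]{Schaefer} E. F. Schaefer, Computing a Selmer group of a Jacobian using functions on the curve, \emph{Math. Ann.} 310 (1998), 447--471.

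\bibitem[SS83]{SS} T. N. Shorey and C. L. Stewart, On the Diophantine equation $ax^{2t}+bx^ty+cy^2=d$ and pure powers in recurrence sequences, \emph{Math. Scand.} 52 (1983), 24--36.

\bibitem[Thu05]{Thuillier} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, thesis, Universit\'e de Rennes 1, 2005.

\bibitem[YYZ26]{YYZ} J. Yu, X. Yuan, and S. Zhou, Quantitativity on the number of rational points in the Mordell conjecture, preprint, 2026.

\end{thebibliography}

\end{document}
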